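\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\VV}{\mathbb V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\del}{\partial}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\NullL}{\operatorname{Null}\cL}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Optimal convergence rates for linear half-space kinetic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

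\begin{abstract}
We determine how fast Galerkin methods for linear half-space kinetic equations can converge. We first show that the even-odd Galerkin method is quasi-optimal for the undamped equation, with no correction terms, and that its end-state is superconvergent. We then prove that the best accuracy attainable with $N$ modes is $e^{-\pi\sqrt N}$, up to powers of $N$. This holds for neutron transport, the linearized BGK model and the linearized Boltzmann equation with cutoff hard potentials, at every bulk velocity. An explicit method attains this rate, and no approximation with $N$ modes does better when the solution jumps at grazing velocities. We also construct explicit velocity spaces with the optimal rate for the one-dimensional models and with a stretched-exponential rate for hard spheres, and we find the exact order of the polynomial scheme of Li, Lu and Sun for the Milne problem.
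\end{abstract}

\maketitle

\section{Introduction}

This paper is about the number of modes needed to solve, to a given accuracy, the half-space problem
\begin{equation}\label{eq:hs}
\begin{aligned}
 \xi\,\del_x f+\cL f&=0, &&x>0,\ v\in\VV,\\
 f|_{x=0}&=\phi, &&\xi>0,\\
 f&\to f_\infty\in H^+\oplus H^0, &&x\to\infty .
\end{aligned}
\end{equation}
Here $\xi=v_1+u$ for a given $u\in\R$, $\cL$ is a linear collision operator, and $H^+,H^0$ are subspaces of $\NullL$ defined in Section~\ref{sec:setting}. We write $g=f-f_\infty$ for the boundary layer. In kinetic-fluid coupling the end-state $f_\infty$ supplies the boundary condition of the fluid equation, so \eqref{eq:hs} has to be solved many times.

The well-posedness of \eqref{eq:hs} is well understood. See \cite{BSS84,CGS88,UYY03,Go08} for the classical results and \cite{Ber22,JLWY25} for recent extensions. Spectral and moment methods have been developed in \cite{Co90,LLS,LLS2,LY22,BDKZ26}, among others. Related error analyses concern discrete ordinates in the diffusive limit \cite{GJL99} and algebraic rates for Hermite approximations of time-dependent problems \cite{SGT18}.

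The closest work is that of Li, Lu and Sun \cite{LLS}. They discretize a damped equation in the even-odd formulation of Egger and Schlottbom \cite{ES12} and then remove the damping. Their estimate for \eqref{eq:hs}, \cite[Proposition 4.3]{LLS}, bounds the error by the best approximation error of the solution plus those of several auxiliary damped solutions. Neither \cite{LLS} nor its sequel \cite{LLS2} gives a rate. We know of no earlier proof of a faster than algebraic rate for \eqref{eq:hs}, and of no lower bound valid for all methods. The obstacle is the singularity of $f$ at $x=0$, $\xi=0$, which is present even for analytic data.

Our results are the following.
\begin{enumerate}
\item The auxiliary terms can be dropped. The Galerkin error is bounded by the best approximation error of $g$ alone, and the error of the end-state is bounded by a product of two such errors (Theorem~\ref{thm:qo}).
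\item The optimal error with $N$ modes is $e^{-\pi\sqrt N}$, up to powers of $N$ (Theorem~\ref{thm:main}, the main result). The upper bound is attained by an explicit method, which is the same for all models and needs no smoothness of $\phi$. The lower bound applies to each individual solution with a grazing jump, and to every approximation $\sum_{j\le N}u_j(x)w_j(v)$.
\item For the two models computed in \cite{LLS}, explicit rational velocity spaces attain this rate, and give $e^{-2\pi\sqrt N}$ for the end-state. Polynomials of degree $n$, as used in \cite{LLS}, give $n^{-2}$ and $n^{-4}$ for neutron transport, and $n^{-3/2}$ and $n^{-3}$ for BGK (Theorem~\ref{thm:1d}). For the Milne problem the orders $n^{-2}$ and $n^{-4}$ are exact (Theorem~\ref{thm:milne}).
\item For hard spheres in $\R^3$ and analytic data, explicit velocity spaces of dimension $n$ give the error $Ce^{-cn^{1/5}}$ (Theorem~\ref{thm:hard}).
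\end{enumerate}

Several tools are borrowed. The inf-sup argument is from \cite{ES12,LLS}, and damping goes back to \cite{UYY03,Go08,LLS}. Symmetrizing the equation with the collision operator is classical \cite{Be79}. The use of Blaschke products for root-exponential upper and lower bounds is due to Newman \cite{Ne64}. Our nodes are tapered as in \cite{TNW21}, and similar asymptotics are known for the eigenvalues of Hankel matrices \cite{Wi66}. For hard spheres we use a complex deformation in the spirit of \cite{AC71} and a geometric mesh as in \cite{GB86}. The main new step is to show that the spectral measure of the boundary layer is spread out near zero on very fine scales. This is what makes the constant $\pi$ independent of the model.

Some questions remain open. We do not determine the power of $N$ in front of $e^{-\pi\sqrt N}$. For hard spheres the optimal velocity spaces are computed from the problem, and we do not know whether the exponent $1/5$ is the best possible for spaces fixed in advance. Soft potentials are not covered, and our constants depend on $u$.

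Section~\ref{sec:setting} contains the assumptions and the variational formulation. Section~\ref{sec:qo} proves quasi-optimality and Section~\ref{sec:rate} proves the optimal rate. Section~\ref{sec:examples} treats explicit velocity spaces. Two estimates on Blaschke products are proved in the appendix.

\section{Linear Operator and Basic Setting}\label{sec:setting}

\subsection{Linear collision operator}
Let $\VV=\R^d$, or $\VV=[-1,1]$ with $u=0$. Functions take values in $\R^m$. Put $\bar v=(v_2,\dots,v_d)$ and $a=(1+|\xi|+|\bar v|)^{\omega_0}$ with $0\le\omega_0\le1$, and let
\[
 \cH=L^2(a\ud v),\qquad \cH'=L^2(a^{-1}\ud v),\qquad \|\phi\|_+^2=\int_{\xi>0}\xi|\phi|^2\ud v .
\]
The $L^2$ pairings are $\ip\cdot\cdot$ in $v$ and $\ip\cdot\cdot_{x,v}$ in $(x,v)$. An unmarked norm $\|\cdot\|$ is that of $\cH$ or of $L^2(\R_+;\cH)$. We write $h^\pm$ for the even and odd parts of $h$ under $\xi\mapsto-\xi$. The constants $c,C>0$ depend on $\cL$ and $u$, and from Section~\ref{sec:rate} on also on $\phi$. They never depend on the discretization.

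\subsubsection{Assumptions on $\cL$}
Let $\cP$ be the $L^2$ projection onto $\NullL$. Let $H^+,H^-,H^0$ be the positive, negative and zero spectral subspaces of $X\mapsto\cP(\xi X)$ on $\NullL$. We always assume the following.
\begin{enumerate}
\item[(A1)] $\cL:\cH\to\cH'$ is bounded and symmetric.
\item[(A2)] $\NullL$ has finite dimension, and $\ip{\cL h}h\ge c\|h-\cP h\|^2$.
\item[(A3)] $\xi z\in\cH'$ for all $z\in\NullL$, and also for all $z$ in
$Z:=\NullL\oplus\cL^{-1}(\xi H^0)$.
\end{enumerate}
Here $\cL^{-1}$ is the pseudo-inverse. This is the setting of \cite{LLS}, where (A3) is implicit in the definition of the damping terms. For convergence rates we also assume:
\begin{enumerate}
\item[(A4)] $m=1$ and $\cL=\nu-\cK$, where $\nu$ is locally Lipschitz and $ca\le\nu\le Ca$. There are $\delta_0>0$, $q>2$ and $\kappa\in L^q(\R^d)$ such that the kernel of $\cK$ satisfies
\[
 |k(v,v_*)|\,e^{\delta_0||v|^2-|v_*|^2|}\le\kappa_0(v-v_*),\qquad \kappa_0(z):=\kappa(z)e^{-\delta_0|z|^2}.
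\]
Every element of $\NullL$ is $O(e^{-\delta_0|v|^2})$.
\end{enumerate}

\subsubsection{Examples of $\cL$}
The two models computed in \cite{LLS} have $d=1$, $\omega_0=0$ and $\cL=I-\cP$. For isotropic neutron transport (NTE), $\VV=[-1,1]$ and $\NullL$ consists of the constants. For linearized BGK, $\VV=\R$ and $\NullL=\Span\{1,v,v^2\}e^{-v^2/2}$. For hard spheres, $d=3$, $\omega_0=1$, and \cite{Gr63}
\begin{equation}\label{eq:grad}
\begin{gathered}
 \nu(v)=c_0\int|v-v_*|\,e^{-|v_*|^2/2}\ud v_*,\\
 k(v,v_*)=\frac{c_2}{|z|}\exp\Big(-\frac{|z|^2}8-\frac{(|v|^2-|v_*|^2)^2}{8|z|^2}\Big)-c_1|z|\,e^{-(|v|^2+|v_*|^2)/4},\qquad z=v-v_* .
\end{gathered}
\end{equation}
All three satisfy (A1)--(A4). For hard spheres, use $2\big||v|^2-|v_*|^2\big|\le|z|^2+(|v|^2-|v_*|^2)^2/|z|^2$ and take $\kappa=C|z|^{-1}e^{-c|z|^2}$. By Grad's kernel estimates \cite{Gr63}, the same bound holds for hard potentials with angular cutoff.

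\subsection{Damped linear operator $\cL_d$}
We use a variant of the damping in \cite{LLS} that needs no small parameter.

\begin{lem}\label{lem:damp}
The form $\ip{\xi z}{z'}$ is nondegenerate on $Z$. Define the projection $Q:\cH\to Z$ by $\ip{\xi(h-Qh)}z=0$ for all $z\in Z$, and set
\[
 \ip{\cL_dh}{h'}=\ip{\cL h}{h'}+\ip{Qh}{Qh'} .
\]
Then $\cL_d:\cH\to\cH'$ is bounded and symmetric, and $\ip{\cL_dh}h\ge c\|h\|^2$.
\end{lem}
\begin{proof}
Suppose that $X+Y$ is orthogonal to $Z$ for this form, where $X\in\NullL$ and $Y=\cL^{-1}(\xi X_0)$ with $X_0\in H^0$. Pairing with $X_0$ gives $\ip{\cL Y}Y=0$, so $Y=0$. Pairing with $H^\pm$ then gives $X\in H^0$. Pairing with $\cL^{-1}(\xi X)$ gives $\xi X=0$, so $X=0$. The projection $Q$ is bounded by (A3). Coercivity follows from (A2) and $\cP h=Qh-Q(h-\cP h)$.
\end{proof}

\subsection{Variational formulation}
Let $\Gamma$ and $W\subset\Gamma$ be the Hilbert spaces with norms
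\[
 \|h\|_\Gamma^2=\|h\|^2+\|\xi\del_xh^+\|^2_{L^2(\R_+;\cH')},\qquad
 \|h\|_W^2=\|h\|^2+\|\xi\del_xh\|^2_{L^2(\R_+;\cH')} .
\]
Integration of $\del_x\ip{|\xi|h^+}{h^+}$ gives the trace bound $\ip{|\xi|h^+(0)}{h^+(0)}\le\|h\|_\Gamma^2$. In the same way $h(0)\in L^2(|\xi|\ud v)$ for $h\in W$. For a bounded operator $A:\cH\to\cH'$ define
\begin{align*}
 \cB_A(h,\psi)&=\ip{\xi\del_xh^+}{\psi^-}_{x,v}-\ip{h^-}{\xi\del_x\psi^+}_{x,v}+\ip{Ah}\psi_{x,v}+\ip{|\xi|h^+(0)}{\psi^+(0)},\\
 l_y(\psi)&=2\int_{\xi>0}\xi\,y\cdot\psi^+(0)\ud v,\qquad
 l^*_y(\psi)=2\int_{\xi<0}|\xi|\,y\cdot\psi^+(0)\ud v ,
\end{align*}
and let $\cB=\cB_\cL$. We also apply $l_y$ and $l^*_y$ to functions that do not depend on $x$. For $y,z\in Z$ and $\psi\in\Gamma+Z$,
\begin{equation}\label{eq:ll}
 l_y(z)-l_z^*(y)=\ip{\xi y}z,\qquad l_y(\psi)+l^*_y(\psi)=2\ip{|\xi|y^+}{\psi^+(0)} .
\end{equation}

The next lemma is the argument of \cite{ES12} and \cite[Section 3.1]{LLS}.

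\begin{lem}\label{lem:infsup}
Let $A:\cH\to\cH'$ be bounded, with $\ip{Ah}h\ge c\|h\|^2$.

(a) Let $\Lambda\subset\Gamma$ be a closed subspace that is invariant under $h\mapsto(\xi/a)\del_xh^+$. Then $\cB_A$ satisfies both inf-sup conditions on $\Lambda$, with constants independent of $\Lambda$. Hence the Galerkin problem for $\cB_A$ on $\Lambda$ is uniquely solvable, stable and quasi-optimal, uniformly in $\Lambda$.

(b) The map $h\mapsto(\xi\del_xh+Ah,\ h(0)|_{\xi>0})$ is an isomorphism from $W$ onto $L^2(\R_+;\cH')\times L^2(\mathbf 1_{\xi>0}\,\xi\ud v)$. The preimage of $(S,\phi)$ is the solution in $\Gamma$ of $\cB_A(h,\psi)=\ip S\psi_{x,v}+l_\phi(\psi)$, $\psi\in\Gamma$.
\end{lem}
\begin{proof}
(a) The function $\psi=(\xi/a)\del_xh^+$ is odd, and $\|\psi\|_\Gamma^2=\|h\|_\Gamma^2-\|h\|^2$. We have $\cB_A(h,h)\ge c\|h\|^2$. Both $\cB_A(h,\psi)$ and $\cB_A(-\psi,h)$ are at least $\frac12\|\psi\|_\Gamma^2-C\|h\|^2$. Test with $C'h\pm\psi$ for a large constant $C'$, and apply the Babu\v ska--Aziz lemma \cite{BA72}.

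(b) Take $\Lambda=\Gamma$. Compactly supported test functions give $\xi\del_xh+Ah=S$, so $h\in W$. For $h\in W$, integration by parts gives $\cB_A(h,\psi)=\ip{\xi\del_xh+Ah}\psi_{x,v}+l_{h(0)}(\psi)$. This identifies the boundary condition and also proves the converse.
\end{proof}

A finite-dimensional space $V=E\oplus O\subset\cH$, with $E$ consisting of even and $O$ of odd functions, is called \emph{admissible} if
\[
 Z\subset V\qquad\text{and}\qquad(\xi/a)E\subset O .
\]
For $a=1$ the second condition is the one in \cite[Proposition 4.1]{LLS}. Any finite-dimensional $F\subset\cH$ with $\xi F^+\subset\cH'$ lies in the admissible space $V(F)$ given by
\[
 E=(F+Z)^+,\qquad O=(F+Z)^-+(\xi/a)E .
\]
Let $\Gamma_V$ be the space of $V$-valued elements of $\Gamma$. The Galerkin problem is to find $g_V\in\Gamma_V$ and $f_{\infty,V}\in H^+\oplus H^0$ such that
\begin{equation}\label{eq:gal}
 \cB(g_V,\psi)=l_{\phi-f_{\infty,V}}(\psi)\qquad\text{for all }\psi\in\Gamma_V .
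\end{equation}
For $V=\cH$ this is the weak form of \eqref{eq:hs}, with solution $(g,f_\infty)$. We write $G_V\phi\in\Gamma_V$ for the solution of the damped problem $\cB_{\cL_d}(G_V\phi,\psi)=l_\phi(\psi)$, $\psi\in\Gamma_V$, and put $G=G_\cH$.

\section{Well-posedness and Quasi-optimality}\label{sec:qo}

\subsection{Solution of the Galerkin problem}
For $V=\cH$ the following result is known \cite{CGS88,LLS}. We need it uniformly in $V$.

\begin{prop}[Well-posedness]\label{prop:wp}
Let $V$ be admissible or $V=\cH$, and let $\|\phi\|_+<\infty$. Then \eqref{eq:gal} has a unique solution, and $|f_{\infty,V}|+\|g_V\|_\Gamma\le C\|\phi\|_+$. Moreover $Qg_V=0$, $g_V=G_V(\phi-f_{\infty,V})$, and
\begin{equation}\label{eq:bal}
 l_{\phi-f_{\infty,V}}(z)=l^*_z(g_V)\qquad\text{for all }z\in Z .
\end{equation}
The map $y\mapsto QG_Vy$ is injective on $H^+\oplus H^0$.
\end{prop}
\begin{proof}
Suppose that $h\in\Gamma_V$ satisfies $\cB_A(h,\psi)=l_\phi(\psi)$ on $\Gamma_V$. Testing with $\chi(x)z$, where $z\in Z$, shows that $\ip{\xi h}z\in H^1(\R_+)$ and
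\begin{equation}\label{eq:mom}
 \del_x\ip{\xi h}z=-\ip{Ah}z,\qquad \ip{\xi h}z\big|_{x=0}=l_\phi(z)-l_z^*(h).
\end{equation}

\emph{A priori bound.} Let $(g_V,y)$ solve \eqref{eq:gal}. For $z\in\NullL$ the function $\ip{\xi g_V}z$ is constant and square integrable, hence zero. For $z=\cL^{-1}(\xi X_0)$ its derivative is $-\ip{\xi g_V}{X_0}=0$, so it vanishes too. Thus $Qg_V=0$, which gives $g_V=G_V(\phi-y)$ and \eqref{eq:bal}. Add \eqref{eq:gal} with $\psi=g_V$ to \eqref{eq:bal} with $z=y$, and use \eqref{eq:ll}. With $b=g_V^+(0)+y^+$ we get
\[
 \ip{\cL g_V}{g_V}_{x,v}+\ip{|\xi|b}b+\tfrac12\ip{\xi y}y=l_\phi(b).
\]
The three terms on the left are nonnegative, so $\ip{|\xi|b}b\le2\|\phi\|_+^2$. By \eqref{eq:bal} and \eqref{eq:ll}, $\ip{\xi y}z=l_\phi(z)-l_z^*(b)$ for all $z\in Z$. Lemma~\ref{lem:damp} now gives $|y|\le C\|\phi\|_+$, and Lemma~\ref{lem:infsup} bounds $g_V$. Uniqueness follows.

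\emph{Existence.} Let $\zeta(x)=QG_V\phi(x)$. Since $\cL Z\subset\xi Z$, \eqref{eq:mom} with $A=\cL_d$ is a closed linear ODE in $Z$:
\[
 \del_x\ip{\xi\zeta}z=-\ip{\cL\zeta}z-\ip\zeta z,\qquad z\in Z .
\]
Put $\Phi\phi=\zeta(0)$. If $\Phi\phi=0$, then $\zeta\equiv0$ and $G_V\phi$ solves the undamped equation. Otherwise $\ip{\xi\zeta(0)}{\zeta(0)}=2\ip{\cL\zeta+\zeta}\zeta_{x,v}>0$. Hence the range of $\Phi$ meets $H^-\oplus H^0$ only in $0$. Its dimension is therefore at most $\dim Z-\dim(H^-\oplus H^0)=\dim(H^+\oplus H^0)$.

If $y\in H^+\oplus H^0$ and $\Phi y=0$, then $(-G_Vy,y)$ solves \eqref{eq:gal} with zero data, so $y=0$. Thus $\Phi$ maps $H^+\oplus H^0$ bijectively onto the range of $\Phi$. Choose $y$ with $\Phi(\phi-y)=0$. Then $(G_V(\phi-y),y)$ solves \eqref{eq:gal}.
\end{proof}

\subsection{Error of the undamped solution}
Put $\eps_V(h)=\inf_{w\in\Gamma_V}\|h-w\|_\Gamma$. The adjoint problem is \eqref{eq:hs} with $\xi$ replaced by $-\xi$. This exchanges $H^+$ and $H^-$ and leaves $Z$ unchanged. For $z\in Z$, let $p_z$ be the boundary layer of the adjoint problem with incoming data $z$.

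\begin{thm}[Quasi-optimality]\label{thm:qo}
Assume (A1)--(A3) and $\|\phi\|_+<\infty$. For every admissible $V$,
\begin{align}
 |f_\infty-f_{\infty,V}|+\|g-g_V\|_\Gamma&\le C\,\eps_V(g),\label{eq:qo}\\
 |f_\infty-f_{\infty,V}|&\le C\,\eps_V(g)\max_{z\in Z,\,|z|=1}\eps_V(p_z).\label{eq:super}
\end{align}
\end{thm}
\begin{proof}
We argue by duality. Let $e=f_\infty-f_{\infty,V}$ and fix $z\in Z$ with $|z|=1$. Proposition~\ref{prop:wp}, applied to the adjoint problem, gives uniformly bounded $p_V\in\Gamma_V$ and $p_{\infty,V}\in H^-\oplus H^0$. With $y=z-p_{\infty,V}$ they satisfy
\[
 \cB(\psi,p_V)=l_y^*(\psi)\quad(\psi\in\Gamma_V),\qquad l_e(p_V)=l^*_y(e).
\]
The second relation is the adjoint form of \eqref{eq:bal}. Subtracting the exact and discrete versions of \eqref{eq:gal} and \eqref{eq:bal} gives
\[
 \cB(g-g_V,p_V)=-l_e(p_V)=-l_y^*(e),\qquad l_y^*(g-g_V)=-l_e(y).
\]
For $w\in\Gamma_V$ we also have $\cB(w-g_V,p_V)=l_y^*(w-g_V)$. Combining these identities,
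\[
 \cB(g-w,p_V)-l_y^*(g-w)=l_e(y)-l_y^*(e)=\ip{\xi e}y=\ip{\xi e}z .
\]
The last equality holds because $H^+\oplus H^0$ and $H^-\oplus H^0$ are orthogonal for $\ip{\xi\,\cdot}\cdot$. Since $z$ and $w$ are arbitrary, $|e|\le C\eps_V(g)$. Now $g=G(\phi-f_\infty)$ and $g_V=G_V(\phi-f_\infty)+G_Ve$, so Lemma~\ref{lem:infsup}(a) gives \eqref{eq:qo}.

The exact adjoint solution $(p_z,p_\infty)$ satisfies $\cB(g-w,p_z)=l^*_{z-p_\infty}(g-w)$. Subtracting this,
\[
 \ip{\xi e}z=\cB(g-w,p_V-p_z)+l^*_{p_{\infty,V}-p_\infty}(g-w).
\]
Apply \eqref{eq:qo} to the adjoint problem to obtain \eqref{eq:super}.
\end{proof}

\section{The Optimal Rate}\label{sec:rate}

From now on we assume (A1)--(A4) and
\begin{equation}\label{eq:data}
 |\phi(v)|\le Ce^{-\delta_0|v|^2}.
\end{equation}
A lower bound needs a further condition, since $g=0$ when $\phi\in H^+\oplus H^0$. We use the following one.
\begin{enumerate}
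\item[(J)] There are $\delta_1\in(0,1)$ and a ball $D\subset\R^{d-1}$ such that $|\cL f(0,v)|\ge\delta_1$ for $0<\xi<\delta_1$ and $\bar v\in D$.
\end{enumerate}
For $d=1$ the ball is omitted. In the examples, with continuous $\phi$, the limit of $\cL f(0,v)$ as $\xi\downarrow0$ is $\nu$ times the jump of $f(0,\cdot)$ across $\xi=0$. So (J) says that this jump does not vanish identically.

Define
\begin{equation}\label{eq:nodes}
 s_j=N^2e^{\pi(\sqrt j-\sqrt N)}\quad(1\le j\le N),\qquad
 \Gamma^N=\Big\{\sum_{j=1}^Ne^{-x/s_j}w_j(v):\ w_j\in\cH,\ \xi w_j^+\in\cH'\Big\}.
\end{equation}
Lemma~\ref{lem:infsup}(a) applies to $\Gamma^N$. Let $G^N\phi\in\Gamma^N$ be the Galerkin solution of the damped problem. It is found from a linear system of $N$ coupled equations in the variable $v$. Let $f^N_\infty$ minimize $\|QG^N(\phi-y)\|$ over $y\in H^+\oplus H^0$, and set $g^N=G^N(\phi-f_\infty^N)$.

\begin{thm}[Optimal rate]\label{thm:main}
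Assume (A1)--(A4) and \eqref{eq:data}. The following hold for all large $N$.

(a) $|f_\infty-f^N_\infty|+\|g-g^N\|_\Gamma\le N^Ce^{-\pi\sqrt N}$.

(b) Let $F$ be the span of the $N$ coefficients of $g^N$. Then $V=V(F)$ has $\dim E\le N+\dim Z$, and $(g_V,f_{\infty,V})$ satisfies the bound in (a).

(c) If (J) holds, then for all $u_1,\dots,u_N\in L^2(\R_+)$ and $w_1,\dots,w_N\in\cH$,
\[
 \Big\|g-\sum_{j=1}^Nu_j(x)w_j(v)\Big\|\ge cN^{-6}e^{-\pi\sqrt N}.
\]
The same lower bound holds for $\|g-g_V\|$ whenever $V$ is admissible and $\dim E\le N$.
\end{thm}

\subsection{The spectral measure of the layer}

\begin{lem}\label{lem:gauss}
There is $\delta>0$ such that $e^{\delta'|v|^2}\cL_d^{-1}e^{-\delta'|v|^2}:\cH'\to\cH$ is uniformly bounded for $0\le\delta'\le\delta$, and such that for $r\in\{2,\infty\}$ and almost every $v$,
\begin{equation}\label{eq:pt}
 \|g(\cdot,v)\|_{L^r(\R_+)}+\|\xi\del_xg(\cdot,v)\|_{L^r(\R_+)}\le Ce^{-\delta|v|^2}.
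\end{equation}
In particular,
\begin{equation}\label{eq:holder}
 \|g(x)-g(x')\|^2\le C|x-x'| .
\end{equation}
\end{lem}
\begin{proof}
Write $A^\delta=e^{\delta|v|^2}Ae^{-\delta|v|^2}$. For small $\delta$ the kernel of $\cK^\delta-\cK$ is bounded by $C\delta\kappa_0(v-v_*)$, and $\kappa_0\in L^1\cap L^2$. So $\cK^\delta-\cK=O(\delta)$ on $L^2$. The same is true for finite-rank operators built from functions with Gaussian decay in $L^2$. Hence $(\cL+\cP)^\delta$ is coercive for small $\delta$. It follows that $\cL^{-1}(\xi X_0)=(\cL+\cP)^{-1}(\xi X_0)$ has Gaussian decay in $L^2$ for $X_0\in H^0$. Therefore $\cL_d^\delta$ is also uniformly coercive for small $\delta$, which proves the first claim.

Apply Lemma~\ref{lem:infsup}(b) to $\cL_d^\delta$. By uniqueness for $\cL_d$ we get $h:=e^{\delta|v|^2}g\in W$. This function solves $\xi\del_xh+\nu h=\cK^\delta h$ with bounded incoming data. By Cauchy--Schwarz, $\|\cK^\delta h(\cdot,v)\|_{L^2(\R_+)}\le C$. Duhamel's formula then gives
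\[
 \|h(\cdot,v)\|_{L^2(\R_+)}\le C(1+|\xi|^{1/2}),\qquad|h(x,v)|\le C(1+|\xi|^{-1/2}).
\]
Since $q>2$, H\"older's inequality shows that $\int\kappa_0(v-v_*)(1+|\xi_*|^{-1/2})\ud v_*$ is bounded. Thus $\cK^\delta h$ is bounded, and a second use of Duhamel's formula shows that $h$ is bounded. The equation gives the bounds on $\xi\del_xh$, and \eqref{eq:pt} follows after decreasing $\delta$. Finally, $|g(x,v)-g(x',v)|\le Ce^{-\delta|v|^2}\min(1,|x-x'|/|\xi|)$, which gives \eqref{eq:holder}.
\end{proof}

Give $\cH$ the equivalent inner product $[h,h']=\ip{\cL_dh}{h'}$. The operator $\cS=\cL_d^{-1}\xi$, with domain $\{h\in\cH:\xi h\in\cH'\}$, is then self-adjoint and injective. The norms $\|\cS h\|$ and $\|\xi h\|_{\cH'}$ are equivalent. Since $Qg=0$, we have $\del_x[g,\cS y]=-[g,y]$ for every $y$ in the domain of $\cS$. Apply the spectral projections of $\cS$ for compact subsets of $\R\setminus\{0\}$. Because $g$ is square integrable, we find that $g_0=g(0)$ lies in the positive spectral subspace and that
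\begin{equation}\label{eq:spec}
 g(x)=e^{-x\cS^{-1}}g_0 .
\end{equation}
Let $\mu$ be the spectral measure of $g_0$, a measure on $(0,\infty)$. We call a measure $\omega$ on $(0,\infty)$ \emph{regular} if $\omega((0,\sigma])\le C\sigma$ for all $\sigma>0$ and $\int e^{c\sigma^2}\ud\omega<\infty$.

\begin{lem}\label{lem:mu}
The measure $\mu$ is regular. If (J) holds, there is $\theta>0$ such that
\begin{equation}\label{eq:mulow}
 \mu([\tau,(1+\eps)\tau])\ge c\,\eps^2\tau\qquad\text{for }0<\eps\le1,\quad0<\tau\le\theta^2\eps^4 .
\end{equation}
\end{lem}
\begin{proof}
By \eqref{eq:spec} and \eqref{eq:holder}, $\mu((0,\sigma])\le C\|g(\sigma)-g_0\|^2\le C\sigma$. Next apply $\cS$ to $g_0$ a total of $j$ times, lowering the exponent of the Gaussian weight by $\delta/(2j)$ at each step. Each step costs a factor $C\sqrt j$ by Lemma~\ref{lem:gauss}. Hence $\int\sigma^{2j}\ud\mu\le C(Cj)^j$, and $\mu$ is regular.

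For \eqref{eq:mulow} we construct an approximate eigenfunction. Let $I=[\tau,(1+\eps)\tau]$, let $\tau'$ be its midpoint, and put $\eps'=\theta\eps^2$. Define
\[
 \Sigma=\{v:\ 0<\xi<\delta_1,\ \bar v\in D,\ \tau'\le\xi/\nu\le(1+\eps')\tau'\},\qquad y=\mathbf 1_\Sigma\operatorname{sign}(\cL g_0).
\]
The function $\xi/\nu$ is Lipschitz in $\xi$ on $[0,\delta_1]$ and comparable to $\xi$. So for small $\theta$ we have $c\eps'\tau\le|\Sigma|\le C\tau$. By (J), $[g_0,y]=\ip{\cL g_0}y\ge\delta_1|\Sigma|$.

On $\Sigma$ we have $|\xi-\tau'\nu|\le C\eps'\tau$ and $\xi\le C\tau$. Also $\|\cK y\|_{L^2}\le\|\kappa_0\|_{L^2}|\Sigma|$ and $|Qy|\le C\tau|\Sigma|^{1/2}$. Since $\tau^{1/2}\le\eps'$, it follows that
\[
 \|(\cS-\tau')y\|\le C\|(\xi-\tau'\cL_d)y\|_{\cH'}\le C\tau(\eps'+\tau^{1/2})|\Sigma|^{1/2}\le C\tau\eps'|\Sigma|^{1/2}.
\]
Regularity of $\mu$ gives $\int_{I^c}(\sigma-\tau')^{-2}\ud\mu\le C/(\eps^2\tau)$. Split $g_0$ into its spectral parts in $I$ and in $I^c$. Then
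\[
 \delta_1|\Sigma|\le[g_0,y]\le C\mu(I)^{1/2}\|y\|+\frac{C}{\eps\tau^{1/2}}\|(\cS-\tau')y\|
 \le C|\Sigma|^{1/2}\Big(\mu(I)^{1/2}+\frac{\eps'\tau^{1/2}}\eps\Big).
\]
Hence $\mu(I)^{1/2}\ge(\eps'\tau)^{1/2}(c-C\theta^{1/2})$, with $c$ and $C$ independent of $\theta$. Fix $\theta$ small.
\end{proof}

\subsection{The upper bound}
Let
\begin{equation}\label{eq:bl}
 B(\sigma)=\prod_{i=1}^N\frac{\sigma-s_i}{\sigma+s_i},\qquad B_j(\sigma)=\prod_{i\ne j}\frac{\sigma-s_i}{\sigma+s_i},\qquad\beta(\sigma)=\max_j|B_j(\sigma)| .
\end{equation}
Then $|B|\le\beta\le1$ on $(0,\infty)$, and $s_{j+1}\le e^\pi s_j$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (b)]
Fix $\sigma>0$, and let $s_j$ be a node nearest to $\sigma$ on the logarithmic scale. If $\sigma$ is not a node, the function
\[
 \Theta(\lambda)=B(\sigma)\,\frac{1+s_j/\sigma}{1+\lambda s_j}\prod_{i\ne j}\frac{1-\lambda s_i}{1+\lambda s_i}
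\]
equals $1$ at $\lambda=-1/\sigma$. So $\sigma(1-\Theta(\lambda))/(1+\lambda\sigma)$ is the Laplace transform of a sum $u_\sigma=\sum_ic_i(\sigma)e^{-x/s_i}$. This is also true when $\sigma$ is a node, since then $\Theta=0$. The difference $\eta_\sigma=e^{-x/\sigma}-u_\sigma$ has the transform $\sigma\Theta(\lambda)/(1+\lambda\sigma)=O(\lambda^{-2})$, and thus vanishes at $x=0$. By Plancherel's theorem,
\begin{equation}\label{eq:exp}
 \|\eta_\sigma\|_{L^2}^2+\sigma^2\|\eta_\sigma'\|_{L^2}^2=\frac{\sigma^2}{2\pi}\int_\R|\Theta(ik)|^2\ud k=\frac{(\sigma+s_j)^2}{2s_j}B(\sigma)^2\le C(s_1+\sigma+\sigma^2)\beta(\sigma)^2 .
\end{equation}
For fixed $N$ this implies $c_i(\sigma)=O(1+\sigma)$. Hence $w=\sum_ie^{-x/s_i}c_i(\cS)g_0$ belongs to $\Gamma^N$. By \eqref{eq:spec}, Lemma~\ref{lem:mu} and Lemma~\ref{lem:A1},
\[
 \|g-w\|_W^2\le C\int(s_1+\sigma+\sigma^2)\beta^2\ud\mu\le N^Ce^{-2\pi\sqrt N}.
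\]
Lemma~\ref{lem:infsup}(a) now gives $e_N:=\|g-G^N(\phi-f_\infty)\|_\Gamma\le N^Ce^{-\pi\sqrt N}$.

It remains to estimate the end-state. For fixed $\sigma$ the right side of \eqref{eq:exp} tends to zero, by Lemma~\ref{lem:A1}. The functions $e^{-x/\sigma}y(v)$ with $y\in\cH$ and $\xi y\in\cH'$ span a dense subspace of $\Gamma$. Therefore $G^Ny\to Gy$ for each $y\in H^+\oplus H^0$. The last claim of Proposition~\ref{prop:wp} then gives $\|QG^Ny\|\ge c|y|$ on this space for large $N$. Since $Qg=0$, the definition of $f_\infty^N$ yields
\[
 c|f_\infty-f_\infty^N|\le\|QG^N(f_\infty-f^N_\infty)\|\le2\|QG^N(\phi-f_\infty)\|\le Ce_N .
\]
This proves (a). Part (b) follows from Theorem~\ref{thm:qo}, because $g^N\in\Gamma_V$.
\end{proof}

\subsection{The lower bound}
\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Let $U=\Span\{u_j\}\subset L^2(\R_+)$, and let $e$ be the error to be estimated. By \eqref{eq:spec},
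\[
 \int\dist(e^{-x/\sigma},U)^2\ud\mu(\sigma)\le Ce^2 .
\]
Put $\eps=1/(4N)$, $T=\pi\sqrt N$, $\tau_0=\theta^2\eps^4$ and $y_\sigma=\sqrt\sigma\,e^{-x/\sigma}$. For $0\le i\le T/\eps$, apply \eqref{eq:mulow} with $\tau=\tau_0e^{-(i+1)\eps}$. This gives a point $\sigma$ with $\log(\tau_0/\sigma)\in(i\eps,(i+1)\eps]$ and
\begin{equation}\label{eq:good}
 \dist(y_\sigma,U)\le Ce/\eps .
\end{equation}
Let $\cG$ be the set of these points. It has more than $N+1$ elements.

Choose $\sigma_0,\dots,\sigma_N\in\cG$ to maximize the Gram determinant of $y_{\sigma_0},\dots,y_{\sigma_N}$. Let $U_j$ be the span of the $y_{\sigma_i}$ with $i\ne j$. Maximality, Cauchy's determinant formula and Lemma~\ref{lem:A2} give
\[
 \dist(y_{\sigma_j},U_j)=\max_{\sigma\in\cG}\dist(y_\sigma,U_j)=\max_{\sigma\in\cG}\frac\sigma{\sqrt2}\prod_{i\ne j}\frac{|\sigma-\sigma_i|}{\sigma+\sigma_i}\ge c\,\tau_0e^{-T}.
\]
Since $\dim U\le N$, some combination $y=\sum_j\alpha_jy_{\sigma_j}$ with $\max_j|\alpha_j|=1$ is orthogonal to $U$. The last display gives $\|y\|_{L^2}\ge c\tau_0e^{-T}$. On the other hand, \eqref{eq:good} gives $\|y\|_{L^2}=\dist(y,U)\le C(N+1)e/\eps$. Hence $e\ge cN^{-6}e^{-T}$.

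Finally, $g_V$ solves a system $\mathsf A\del_xg_V+\mathsf Dg_V=0$ on $V$. Here $\mathsf D$ is the positive definite matrix of $\cL_d$, and $\mathsf A$ is a symmetric matrix whose quadratic form vanishes on $O$. This pair has at most $\dim E$ positive generalized eigenvalues. So $g_V$ is a sum of at most $\dim E$ decaying modes, and the bound applies to it.
\end{proof}

\section{Explicit Velocity Spaces}\label{sec:examples}

\subsection{Linearized BGK and neutron transport equations}
Let $w_*=1$ for NTE and $w_*=e^{-\xi^2/2}$ for BGK. We take data $\phi$ such that $\phi/w_*$ is an entire function of exponential type. This class contains $Z$, for every $u$. Given a polynomial $q$ that is positive on $[0,\infty)$, let $F(n,q)$ be the space of functions equal to $p_\pm(|\xi|)w_*/q(|\xi|)$ on $\pm\xi>0$, where $p_\pm$ are polynomials of degree at most $n$. Put $q_N(\sigma)=\prod_j(\sigma+s_j)$, with $s_j$ as in \eqref{eq:nodes}.

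\begin{thm}\label{thm:1d}
Consider NTE, or BGK with any $u$, and let $N$ and $n$ be large.

(a) The space $V=V(F(N+\lceil\sqrt N\rceil,q_N))$ has $\dim E=N+O(\sqrt N)$, and
\[
 \|g-g_V\|_\Gamma\le N^Ce^{-\pi\sqrt N},\qquad|f_\infty-f_{\infty,V}|\le N^Ce^{-2\pi\sqrt N}.
\]

(b) For $V=V(F(n,1))$,
\[
 \|g-g_V\|_\Gamma\le Cn^{-\gamma},\qquad|f_\infty-f_{\infty,V}|\le Cn^{-2\gamma},
\]
where $\gamma=2$ for NTE and $\gamma=3/2$ for BGK.
\end{thm}

Since $\sqrt{\dim E}=\sqrt N+O(1)$, the first estimate in (a) matches Theorem~\ref{thm:main}(c).

\begin{proof}
After the reflection $\xi\mapsto-\xi$, the adjoint problem has the same form, with data in the same class. By Theorem~\ref{thm:qo} it is therefore enough to bound $\eps_V(g)$.

Write $\cP g=\sum_i\rho_i(x)X_i$ in a basis of $\NullL$. Extend functions by zero to $x<0$ and take the Fourier transform in $x$. By \eqref{eq:spec}, $\hat g(k)=\cS(1+ik\cS)^{-1}g_0$. Hence $|\hat\rho_i(k)|\le C/|k|$.

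Replace $X_i/w_*$ and $(\phi-f_\infty)/w_*$ by their Taylor polynomials of degree $M$ in $\xi$, and call the resulting functions $\tilde X_i$ and $\tilde\phi$. They are bounded by $Ce^{C|\xi|}w_*$. The truncation errors in $L^2((1+|\xi|)\ud\xi)$ are at most $\sum_{j>M}C^j/\sqrt{j!}\le Ce^{-\pi M}$. Let $\tilde g$ be the function with Fourier transform
\[
 \frac{\sum_i\hat\rho_i\tilde X_i+\mathbf 1_{\xi>0}\,\xi\tilde\phi}{1+ik\xi}.
\]
On $x>0$ it solves $\xi\del_x\tilde g+\tilde g=\sum_i\rho_i\tilde X_i$ with incoming data $\tilde\phi$. Lemma~\ref{lem:infsup}(b) with $A=I$ gives $\|g-\tilde g\|_W\le Ce^{-\pi M}$.

For $k\ne0$ put $z=i/k$. Suppose that $\Theta_k=p_k/q$, where $p_k$ is a complex polynomial of degree at most $\ell+1$, $\deg q\le\ell$, and $\Theta_k(z)=1$. Then $\Theta_k(\sigma)=1-(1+ik\sigma)r_k(\sigma)$, where $qr_k$ is a polynomial of degree at most $\ell$. Define $\eta$ on $\pm\xi>0$ by
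\[
 \hat\eta(k,\xi)=\Big(\sum_i\hat\rho_i\tilde X_i-\mathbf 1_{\xi>0}\frac{\tilde\phi}{ik}\Big)\frac{\Theta_{\pm k}(|\xi|)}{1+ik\xi}.
\]
The transform of $\tilde g-\eta$ is $r_{\pm k}\sum_i\hat\rho_i\tilde X_i+\mathbf 1_{\xi>0}(1-r_k)\tilde\phi/(ik)$. So the real part of $\tilde g-\eta$ takes values in $F(\ell+M,q)$. If this space lies in $V$, Plancherel's theorem gives
\begin{equation}\label{eq:res}
 \eps_V(g)^2\le Ce^{-2\pi M}+C\int\!\!\int_\R|\Theta_k(\sigma)|^2\,\frac{\mathrm dk}{k^2}\ud\omega(\sigma).
\end{equation}
Here $\mathrm d\omega=e^{C\sigma}w_*(\sigma)^2\ud\sigma$ on $\VV\cap(0,\infty)$, which is a regular measure.

(a) Take $\ell=N$, $M=\lceil\sqrt N\rceil$ and
\[
 \Theta_k(\sigma)=\begin{cases}
 B(\sigma)/B(z),&|z|<s_1,\\[2pt]
 \dfrac{\sigma(z+s_j)}{z(\sigma+s_j)}\,\dfrac{B_j(\sigma)}{B_j(z)},&s_j\le|z|<s_{j+1},\\[8pt]
 \sigma B(\sigma)/(zB(z)),&|z|\ge s_N .
 \end{cases}
\]
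Since $z$ is imaginary, $|B(z)|=|B_j(z)|=1$. In the three cases $|\Theta_k|$ is at most $\beta$, $C\beta\min(1,|k|\sigma)$ and $|k|\sigma\beta$ respectively. So the inner integral in \eqref{eq:res} is at most $C(s_1+\sigma+\sigma^2)\beta^2$. Apply Lemma~\ref{lem:A1}.

(b) Take $M=\ell=\lfloor n/2\rfloor$ and $j=\lfloor n/4\rfloor$. Let $R=1$ for NTE and $R=8\sqrt j$ for BGK. Put $h=R/j^2$, which is comparable to $n^{-\gamma}$. With the Chebyshev polynomial $T_j$, define
\[
 b(\sigma)=\Big(\frac{1-T_j(1-2\sigma/R)}{2\sigma/h}\Big)^2 .
\]
This is a polynomial of degree $2j-2$ with only real zeros, and $b(0)=1$. Hence $|b(z)|\ge1$. On $[0,R]$ we have $b\le\min(1,h^2/\sigma^2)$. In the BGK case, for $\sigma\ge R$ we have $b^2\le(4\sigma/R)^{4j}\le e^{\sigma^2/4}$.

Take $\Theta_k=b(\sigma)/b(z)$ for $|k|>1/h$, and $\Theta_k=\sigma b(\sigma)/(zb(z))$ for $|k|\le1/h$. The inner integral in \eqref{eq:res} is then at most $2(h+\sigma^2/h)b^2$. Its integral over $[0,R]$ is $O(h^2)$. For BGK, its integral over $[R,\infty)$ is $O(h^{-1}e^{-R^2/2})=O(h^2)$.
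\end{proof}

\subsection{The Milne problem}
Consider NTE with $\phi=\xi$. Then $f_\infty$ is the extrapolation length. We use the classical value $\cP f(0)=1/\sqrt3$ of the Hopf function at the boundary \cite{Ch60}. It gives $\cL f(0,\xi)=\xi-1/\sqrt3$ for $\xi>0$, so (J) holds.

\begin{thm}\label{thm:milne}
For every admissible $V$ with $\dim E\le N$ and $N$ large,
\[
 f_\infty-f_{\infty,V}\ge cN^{-12}e^{-2\pi\sqrt N}.
\]
For $V=V(F(n,1))$ and $n$ large,
\[
 cn^{-2}\le\|g-g_V\|_\Gamma\le Cn^{-2},\qquad cn^{-4}\le f_\infty-f_{\infty,V}\le Cn^{-4}.
\]
\end{thm}
\begin{proof}
Here $Z=\Span\{1,\xi\}$. Let $f_V=g_V+f_{\infty,V}$. Odd test functions in \eqref{eq:gal} give $f_V^-=-\xi\del_xf_V^+$. Even test functions, together with \eqref{eq:bal} for $z=1$, give
\[
 \mathfrak a(f_V^+,\psi):=\ip{\xi\del_xf_V^+}{\xi\del_x\psi}_{x,v}+\ip{\cL f_V^+}\psi_{x,v}+\ip{|\xi|f_V^+(0)}{\psi(0)}=l_\phi(\psi)
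\]
for all even $\psi\in\Gamma_V\oplus\R$. Taking $z=\xi$ in \eqref{eq:bal} gives $l_\phi(g_V)=0$, so $l_\phi(f_V)=\frac23f_{\infty,V}$. All of this holds for $V=\cH$ as well. Let $e=f-f_V$. Since $\mathfrak a$ is symmetric and $Q(g-g_V)=0$,
\begin{equation}\label{eq:energy}
 \tfrac23(f_\infty-f_{\infty,V})=\mathfrak a(e^+,e^+)\ge\ip{\cL e}e_{x,v}\ge c\|g-g_V\|^2 .
\end{equation}
The first claim now follows from Theorem~\ref{thm:main}(c). By \eqref{eq:energy} and Theorem~\ref{thm:1d}(b), it remains to prove $\|g-g_V\|\ge cn^{-2}$ for $V=V(F(n,1))$.

The function $\cP f$ is continuous by \eqref{eq:holder}. Duhamel's formula therefore gives
\[
 f(x,\xi)=3^{-1/2}+(\xi-3^{-1/2})e^{-x/\xi}+o(1)\qquad\text{as }x\to0,
\]
uniformly for $\xi\in(0,1)$. So $D_x=g(2x)-g(x)$ satisfies $\int_0^xD_x\ud\xi\ge cx$ for small $x$, while $\|D_x\|\le C\sqrt x$. Let $p$ be the $L^2(0,1)$ projection of $D_x$ onto the polynomials of degree at most $n+1$. The Legendre expansion gives $\sup_{(0,1)}|p|\le(n+2)\|p\|_{L^2(0,1)}\le Cn\sqrt x$. Hence
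\[
 cx\le\sqrt x\,\|D_x-p\|_{L^2(0,1)}+Cnx^{3/2}.
\]
It follows that $\|D_x-p\|^2_{L^2(0,1)}\ge cx$ for $x\le c'n^{-2}$. On $\xi>0$, the function $g_V(2x)-g_V(x)$ is a polynomial of degree at most $n+1$. Integrating over $0<x<c'n^{-2}$ gives $\|g-g_V\|^2\ge cn^{-4}$.
\end{proof}

\begin{rmk}
For $u=0$, the space $V(F(n,1))$ is the one used in \cite[Section 5]{LLS}. Their recovery step makes the damping terms vanish, so their algorithm computes the solution of \eqref{eq:gal}. For BGK with $u\ne0$, our space is theirs with a bounded number of functions added. Theorem~\ref{thm:milne} explains \cite[Table 1]{LLS}. All values there lie below the exact one. At the orders $20$, $40$ and $76$, the error times the fourth power of the order is $0.2378$, $0.2370$ and $0.2368$.
\end{rmk}

\subsection{Linearized Boltzmann equation}
Let $\cL$ be given by \eqref{eq:grad}. On each half-space $\pm\xi>0$ use the coordinates $y=(t,v_2,v_3)$, where $|\xi|=\log(1+e^t)$. For an integer $p\ge1$ let $R=\lceil\sqrt p\,\rceil$, and divide $[-p,R]\times[-R,R]^2$ into unit cubes. Let $F_p$ be the space of functions which, for each sign of $\xi$, are polynomials of degree at most $p$ in each $y_i$ on every cube, and which vanish outside the cubes. Then $\dim V(F_p)$ is comparable to $p^5$.

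\begin{thm}\label{thm:hard}
Let $u\in\R$. Suppose that $\phi$ extends holomorphically to a strip $|\operatorname{Im}v|<r$, and satisfies $|\phi|\le Ce^{-\delta_0|\operatorname{Re}v|^2}$ there. Then for $V=V(F_p)$ and $n=\dim V$,
\[
 |f_\infty-f_{\infty,V}|+\|g-g_V\|_\Gamma\le Ce^{-cn^{1/5}} .
\]
\end{thm}
\begin{proof}
\emph{Step 1: deformation of the operator.} Let $\Psi_h$ be the translation $y\mapsto y+h$ on both half-spaces. In the original variables,
\[
 \Psi_hv=v+(\Delta_h(\xi),h_2,h_3),\qquad\Delta_h(\xi)=\operatorname{sign}(\xi)\log\big(1+(e^{h_1}-1)(1-e^{-|\xi|})\big).
\]
These formulas are holomorphic for small $h\in\mathbb C^3$, and
\[
 |\Delta_h|\le C|h|\min(1,|\xi|),\qquad|\Delta_h'|\le C|h|e^{-|\xi|}.
\]
In particular $J_h=1+\Delta_h'$ and $b_h=\xi/(\xi+\Delta_h)$ are both $1+O(|h|)$. The maps $v\mapsto\Psi_hv-v$ and $v\mapsto\Psi_hv\cdot\Psi_hv-|v|^2$ have Lipschitz constants $O(|h|)$, where the dot denotes the bilinear product.

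Put $z=v-v_*$, $z_h=\Psi_hv-\Psi_hv_*$ and $s=(|v|^2-|v_*|^2)/|z|$. Then $z_h\cdot z_h=|z|^2(1+O(|h|))$, and for small $h$
\[
 \operatorname{Re}\frac{(\Psi_hv\cdot\Psi_hv-\Psi_hv_*\cdot\Psi_hv_*)^2}{z_h\cdot z_h}
 =\operatorname{Re}\big[(s+O(|h|))^2(1+O(|h|))\big]\ge-C .
\]
So $k(\Psi_hv,\Psi_hv_*)$ is holomorphic in $h$ and bounded by $C|z|^{-1}e^{-c|z|^2}$. The same holds for the kernel $k_\cP$ of $\cP$. Substituting $v_*\mapsto\Psi_hv_*$ in the integral for $\nu$ shows that $\nu(\Psi_hv)$ is holomorphic in $h$ and bounded by $Ca$. Therefore
\[
 A_h\psi=b_h\Big(\nu(\Psi_hv)\psi+\int(k_\cP-k)(\Psi_hv,\Psi_hv_*)\,J_h(\xi_*)\,\psi(v_*)\ud v_*\Big)
\]
is a holomorphic family of bounded operators $\cH\to\cH'$, with $A_0=\cL+\cP$ coercive.

\emph{Step 2: analyticity of the solution.} For small real $h$, the function $g_h=g\circ\Psi_h\in W$ solves
\[
 \xi\del_xg_h+A_hg_h=b_h\,(\cP g)\circ\Psi_h,\qquad g_h(0)|_{\xi>0}=(\phi-f_\infty)\circ\Psi_h .
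\]
Both right-hand sides are holomorphic in $h$, with values in the spaces of Lemma~\ref{lem:infsup}(b). For the first one, note that $\cP g$ is a finite sum of functions in $L^2(\R_+)$ times polynomials times $e^{-|v|^2/4}$. The problem is invertible at $h=0$, hence for all small complex $h$. So $h\mapsto g_h\in W$ extends holomorphically to a neighborhood of $0$. Cauchy's estimates give
\begin{equation}\label{eq:cauchy}
 \|\del_{y_i}^jg\|_W\le C^{j+1}j!\qquad(j\ge0,\ i=1,2,3).
\end{equation}

\emph{Step 3: approximation.} On each cube let $w$ be the $L^2(\mathrm dy)$ projection of $g$ onto the polynomials, and let $w=0$ outside the cubes. This projection commutes with $\del_x$. On a unit cube each of $|\xi|$, $a$ and $\mathrm d|\xi|/\mathrm dt$ varies by at most a fixed factor. So there the norm of $W$ is uniformly equivalent to a Hilbert norm of $(g,\del_xg)$ with constant weights.

By \eqref{eq:cauchy}, this pair, viewed as a Hilbert space valued function of one variable $y_i$, extends holomorphically to a fixed neighborhood of the unit interval, with a uniform bound. Bernstein's theorem on polynomial approximation bounds the error of the projection in $y_i$ by $Ce^{-cp}$. The error of the tensor projection is at most the sum of the three one-dimensional errors, and there are $O(p^2)$ cubes.

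Outside the cubes we have $|\xi|\le e^{-p}$ or $|v|\ge\sqrt p-|u|$. By \eqref{eq:pt}, this region also contributes at most $Ce^{-cp}$. Hence $\eps_V(g)\le\|g-w\|_W\le Ce^{-cp}$, and Theorem~\ref{thm:qo} completes the proof.
\end{proof}

\appendix
\section{Blaschke products}

Let $\gamma(t)=\log\coth(|t|/2)$. This function is even, decreases on $(0,\infty)$, and satisfies
\[
 \int_\R\gamma\ud t=\frac{\pi^2}2,\qquad\log\frac{\sigma+s}{|\sigma-s|}=\gamma\Big(\log\frac\sigma s\Big)\quad(\sigma,s>0).
\]

\begin{lem}\label{lem:A1}
For large $N$, the function $\beta$ in \eqref{eq:bl} satisfies $\beta(\sigma)\le N^Ce^{-\pi\sqrt N}/\sigma$ for $0<\sigma\le N$. Consequently, for every regular measure $\omega$ and large $N$,
\[
 \int(s_1+\sigma+\sigma^2)\beta^2\ud\omega\le N^Ce^{-2\pi\sqrt N}.
\]
\end{lem}
\begin{proof}
Write $\sigma=N^2e^{y-\pi\sqrt N}$. Since $\beta\le1$, we may assume $0<y\le\pi\sqrt N-\log N$. Let $\varphi(r)=\gamma(y-\pi\sqrt r)$, so that $-\log|B_j(\sigma)|=\sum_{i\ne j}\varphi(i)$. We have
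\[
 \int_0^N\varphi\ud r=\frac2{\pi^2}\int_0^{\pi\sqrt N}t\,\gamma(y-t)\ud t
 \ge\frac2{\pi^2}\Big(\int_\R-\int_{\pi\sqrt N}^\infty\Big)t\,\gamma(y-t)\ud t\ge y-C ,
\]
because $\gamma(t)\le Ce^{-t}$ for $t\ge1$.

The function $\varphi$ first increases and then decreases. So $\sum_{i\ne j}\varphi(i)$ is at least the integral of $\varphi$ over $[0,N]$ with at most two intervals $[i,i+1]$ removed. Such an interval corresponds to a $t$-interval of length $\lambda\ge cN^{-1/2}$ on which $t\lambda\le\pi^2$. The integral of $\gamma$ over any interval of length $\lambda$ is at most $C\lambda(1+|\log\lambda|)$. Hence each removed interval contributes at most $C\log N$. This gives $|B_j(\sigma)|\le N^Ce^{-y}$, which is the first claim.

Let $h=N^Ce^{-\pi\sqrt N}\ge s_1$, so that $\beta\le\min(1,h/\sigma)$ on $(0,N]$. A dyadic decomposition and $\omega((0,\sigma])\le C\sigma$ bound the integral over $(0,N]$ by $Ch^2(1+|\log h|)$. The integral over $(N,\infty)$ is $O(e^{-cN^2})$.
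\end{proof}

The second lemma is a discrete version of Newman's lower bound \cite{Ne64}.

\begin{lem}\label{lem:A2}
Let $\eps=1/(4N)$, $T=\pi\sqrt N$ and $\tau_0>0$. Let $\cG\subset(0,\infty)$ be a finite set such that every $t\in[0,T]$ lies within $\eps$ of $\log(\tau_0/\sigma)$ for some $\sigma\in\cG$. Then for all $\sigma_1,\dots,\sigma_N>0$,
\[
 \max_{\sigma\in\cG}\ \sigma\prod_{i=1}^N\frac{|\sigma-\sigma_i|}{\sigma+\sigma_i}\ge\tau_0e^{-T-1}.
\]
\end{lem}
\begin{proof}
Let $t_i=\log(\tau_0/\sigma_i)$, and let $\Omega$ be the set of $t\in[0,T]$ with $|t-t_i|>\eps$ for all $i$. Then $|\Omega|\ge T-\frac12$. For $t\in\Omega$, a corresponding point $\sigma\in\cG$ satisfies
\[
 -\log\Big(\frac\sigma{\tau_0}\prod_i\frac{|\sigma-\sigma_i|}{\sigma+\sigma_i}\Big)\le t+\eps+\sum_i\gamma(|t-t_i|-\eps).
\]
The average of the right side over $\Omega$ is at most
\[
 \eps+\frac{T^2/2+N\pi^2/2}{T-\frac12}=\eps+\frac{T^2}{T-\frac12}\le T+1 .\qedhere
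\]
\end{proof}

\end{document}
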